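\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ass}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{\Large\bf Unique ergodicity of the two-phase Stefan problem\\ driven by an arbitrary L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Without forcing, the two-phase Stefan problem has a continuum of equilibria, because heat does not diffuse in the mushy zone. We prove that every additive L\'evy noise which is not deterministic removes this degeneracy. On any bounded connected open set, in any dimension, the stochastic equation has at most one invariant measure. Under a logarithmic moment condition it has exactly one, and all solutions driven by the same noise approach each other almost surely. The noise may be a single Brownian motion or a single Poisson process, and its spatial profile may have small support and may change sign.

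The result follows from a general theorem on convex gradient flows that are degenerate on a bounded set of states. This theorem also covers a singular-degenerate model of self-organized criticality in all dimensions, and very degenerate diffusions in divergence form. An example shows that no fixed polynomial rate of convergence holds in this generality.

\medskip
\noindent{\bf Keywords:} Stefan problem; invariant measure; L\'evy noise; synchronization; unique continuation.

\medskip
\noindent{\bf AMS Subject Classification (2020):} 60H15; 37A25; 60G51; 80A22; 35K65.

\tableofcontents

\section{Introduction and motivation}

Let $u^x$ be a Markov process in a Hilbert space $H$, started at $x$ and defined by a stochastic evolution equation. The process is called uniquely ergodic if it has exactly one invariant probability measure. It is said to synchronize if, for solutions driven by the same noise,
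\[
\|u^x(t)-u^y(t)\|_H\longrightarrow0\quad\text{as }t\to\infty,\qquad x,y\in H .
\]
We study these two properties for the stochastic two-phase Stefan problem
\begin{equation}\label{stefan}
du=\Delta\beta(u)\,dt+dL(t)\quad\text{in }\cO,\qquad \beta(u)=0\quad\text{on }\partial\cO .
\end{equation}
Here $\cO\subset\R^d$ is bounded, open and connected, $u$ is the enthalpy, and the L\'evy process $L$ is a random heat source. The temperature, multiplied by the conductivity, is
\begin{equation}\label{beta}
\beta(r)=k_+(r-1)^+-k_-\,r^-,\qquad k_\pm>0,
\end{equation}
where $r^\pm=\max(\pm r,0)$ and the latent heat is normalized to one.

The function $\beta$ vanishes on $[0,1]$. Thus, when $L=0$, every function with values in $[0,1]$ is an equilibrium. Solutions with the same noise never move apart in $H^{-1}$, but a difference located in the mushy zone $\{0<u<1\}$ is not dissipated. Uniqueness of the invariant measure therefore has to be produced by the noise. The question is how much noise this takes.

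\medskip
{\bf The existing results}

Barbu and Da Prato \cite{BD} solved \eqref{stefan} for Wiener noise and constructed an invariant measure; see also the monograph \cite{BDR}. To our knowledge, its uniqueness for a general Wiener noise has remained open. The known uniqueness theorems for equations of this type fall into three groups.

In the first group the deterministic dynamics does the work. The drift is strongly monotone in \cite{DRRW} and satisfies a weaker quantitative dissipativity condition in \cite{LT}. In \cite{GT14,GT16} the unforced solutions decay to one equilibrium. These hypotheses fail for \eqref{beta}.

In the second group the noise is non-degenerate. A non-expansive process has the $e$-property, so a suitable accessibility property implies uniqueness \cite{KPS,KSS}. Wang, Yang, Zhai and Zhang \cite{WYZZ} prove irreducibility for pure jump noise whose jumps generate a dense semigroup. They deduce uniqueness for a class of multi-valued monotone equations. A noise of finite rank does not satisfy this density condition.

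The third group consists of the result closest to ours, due to Neu\ss\ \cite{N}. He considers the nonlinearity $\beta(r)=r\mathbf 1_{\{|r|>1\}}$, which comes from self-organized criticality and also has a flat part. He proves unique ergodicity on an interval, for a Wiener noise that is able to push the state above the threshold everywhere.

\medskip
{\bf Our contributions}

{\bf (I)} We show that no non-degeneracy is needed. If $L$ is any L\'evy process in $H^{-1}(\cO)$ which is not deterministic, then \eqref{stefan} has at most one invariant measure (Theorem \ref{thm:stefan}). There is no restriction on $d$, on $\partial\cO$ or on $k_\pm$.

{\bf (II)} If the large jumps of $L$ have a logarithmic moment, then the invariant measure exists and attracts every initial law. Moreover, synchronization holds almost surely and uniformly on bounded sets, and there is exactly one stationary solution for the given noise. The moment condition is void for Wiener noise.

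{\bf (III)} These statements are special cases of Theorems \ref{thm1} and \ref{thm2}. Those theorems also apply to insulated bodies, to several phase transitions, to the model of \cite{N}, and to very degenerate diffusions (Section \ref{sec4}).

\medskip
{\bf Comparison with the existing works}

Compared with \cite{N}, we remove the restriction on the dimension and the condition on the directions of the noise, and we allow jumps. Compared with \cite{WYZZ}, the noise may have rank one and the process need not be irreducible. For instance, a nonnegative Poisson source preserves the cone $\{u\ge0\}$.

Our theorems give no rate of convergence, and Proposition \ref{prop:slow} shows that no fixed polynomial rate could be given. We require the nonlinearity to be asymptotically linear at both ends, so the one-phase problem is not covered.

\medskip
{\bf The main idea of the proof.}
Suppose that two solutions stay at a constant positive distance. They can then differ only where both are mushy. So the mushy zone must have measure at least some $\varepsilon>0$ at almost every time, almost surely.

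We now add $n$ jumps to the noise, all close to one vector in the support of the L\'evy measure. The use of finitely many prescribed jumps, independent of the rest of the noise, is as in \cite{WYZZ}. For Gaussian noise we use a Cameron--Martin shift of size $n$ instead. The new law is absolutely continuous with respect to the old one, so the bound on the mushy zone survives.

Next we divide the solution by $n$ and let $n\to\infty$. The latent heat, the initial datum and the original noise all disappear. The limit $U$ is a nonzero solution of a deterministic homogeneous equation, and $U(t)$ vanishes on a set of measure at least $\varepsilon$ for almost every $t$.

Finally, the Rayleigh quotient of $U$ decreases, as in \cite{BH,BB}. Hence the normalized solution converges along a sequence of times to a nonlinear eigenfunction. By elliptic unique continuation this eigenfunction vanishes only on a null set, which is a contradiction. Passing to large times avoids a parabolic unique continuation theorem, which would be delicate when $k_+\ne k_-$ since the coefficient is then discontinuous.

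Section \ref{sec2} contains the setting and the main theorems, and Section \ref{sec3} contains their proofs. Section \ref{sec4} treats the examples. Section \ref{sec5} concerns the speed of convergence.

\section{Preliminaries and statements of the main results}\label{sec2}

Let $V\subset H\simeq H^*\subset V^*$ be a Gelfand triple of separable Hilbert spaces, with $V\subset H$ dense and compact. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $H$, and $B_r$ for its closed ball of radius $r$ about $0$. Fix $c_0$ with $\|v\|\le c_0\|v\|_V$.

Let $(E,m)$ be a finite measure space and let $\cB:V\to L^2(E;\R^\ell)$ be a linear isometry. Its adjoint takes values in $V^*$. The operator $\Lambda=\cB^*\cB$ defines a positive self-adjoint operator in $H$, and
\begin{equation}\label{heat}
\int_0^\infty\|e^{-t\Lambda}z\|_V^2\,dt=\tfrac12\|z\|^2,\qquad z\in H .
\end{equation}

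Let $j:\R^\ell\to\R$ be convex. Let $(L(t))_{t\in\R}$ be a two-sided c\`adl\`ag L\'evy process in $H$ with $L(0)=0$, Gaussian covariance $Q$ and L\'evy measure $\nu$; see \cite{PZ}. We consider
\begin{equation}\label{eq}
du+\cB^*\partial j(\cB u)\,dt\ni dL(t).
\end{equation}

\begin{defi}
A solution starting from $x\in H$ at time $s$ is a c\`adl\`ag function $u:[s,\infty)\to H$ in $L^2_{loc}([s,\infty);V)$ with the following property. There is $p\in L^2_{loc}([s,\infty);L^2(E;\R^\ell))$ such that $p\in\partial j(\cB u)$ almost everywhere and
\[
u(t)=x-\int_s^t\cB^*p(r)\,dr+L(t)-L(s)\quad\text{in }V^*,\qquad t\ge s .
\]
\end{defi}

The first assumption describes $j$ at infinity.

\begin{ass}\label{A1}
There is a $C^1$ function $j_\infty$, positively homogeneous of degree two, whose gradient $a=\nabla j_\infty$ is Lipschitz and satisfies
\[
(a(\xi)-a(\eta))\cdot(\xi-\eta)\ge\kappa|\xi-\eta|^2
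\]
for some $\kappa>0$. For every $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
|p-a(\xi)|\le\varepsilon|\xi|+C_\varepsilon,\qquad \xi\in\R^\ell,\ p\in\partial j(\xi).
\]
\end{ass}

In particular,
\begin{equation}\label{growth}
|p|\le C(1+|\xi|),\qquad p\cdot\xi\ge\tfrac\kappa2|\xi|^2-C,\qquad p\in\partial j(\xi).
\end{equation}

We solve \eqref{eq} path by path. For $i\in\mathbb Z$, let $Z^{(i)}$ be the solution of
\begin{equation}\label{lin}
dZ+\Lambda Z\,dt=dL,\qquad Z(i)=0 .
\end{equation}
Split $L$ into a drift, a square integrable martingale, and its jumps of norm larger than $1$. By the variational theory \cite{G}, the first two parts contribute a c\`adl\`ag process which is square integrable in $L^\infty(i,T;H)\cap L^2(i,T;V)$. A jump $z$ at time $\tau$ contributes $e^{-(t-\tau)\Lambda}z$ for $t\ge\tau$, which is controlled by \eqref{heat}. Hence
\[
M_i=\sup_{i\le t\le i+1}\|Z^{(i)}(t)\|+\|Z^{(i)}\|_{L^2(i,i+1;V)},\qquad i\in\mathbb Z,
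\]
are finite i.i.d.\ random variables. The same decomposition gives $\EE\log^+M_0<\infty$ whenever
\begin{equation}\label{log}
\int_{\|z\|>1}\log\|z\|\,\nu(dz)<\infty .
\end{equation}

\begin{prop}\label{prop:wp}
Let Assumption \ref{A1} hold. Almost surely, for all $s\in\R$ and $x\in H$, there is a unique solution $t\mapsto S_{s,t}x$, and the following hold.
\begin{itemize}
\item[(1)] If $u,\tilde u$ are solutions with selections $p,\tilde p$, then for $s\le t$
\begin{equation}\label{contr}
\|u(t)-\tilde u(t)\|^2+2\int_s^t\!\!\int_E(p-\tilde p)\cdot\cB(u-\tilde u)\,dm\,dr=\|u(s)-\tilde u(s)\|^2 .
\end{equation}
The integrand is nonnegative, so $S_{s,t}$ is non-expansive.
\item[(2)] There are deterministic $c,C>0$ such that, for $i\le s\le t\le i+1$,
\begin{align}
\|S_{s,t}x\|&\le e^{-c(t-s)}\|x\|+C(1+M_i),\label{est1}\\
\|S_{s,\cdot}\,x\|_{L^2(s,i+1;V)}&\le C(1+\|x\|+M_i).\label{est2}
\end{align}
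\item[(3)] The set $S_{0,1}B_r$ is totally bounded in $H$ for every $r$.
\end{itemize}
The solution is a measurable function of $x$ and of the increments of $L$. The processes $S_{0,t}x$ and $(S_{0,t}x,S_{0,t}y)$ are Markov and Feller.
\end{prop}

\begin{proof}
Take an integer $i\le s$, and put $Z=Z^{(i)}$ and $y=u-Z$. The equation becomes
\begin{equation}\label{yeq}
y'+\cB^*p=\Lambda Z,\qquad p\in\partial j(\cB(y+Z)),\qquad y(s)=x-Z(s).
\end{equation}
The time derivative with this initial condition is maximal monotone from $L^2(s,T;V)$ to $L^2(s,T;V^*)$. The map $y\mapsto\cB^*\partial j(\cB(y+Z))$ is the subdifferential of a continuous convex functional, and it is coercive by \eqref{growth}. The sum of the two operators is therefore maximal monotone and onto; see \cite[Chapters 2 and 4]{Ba}. This gives a solution $y\in L^2(s,T;V)\cap H^1(s,T;V^*)\subset C([s,T];H)$. The chain rule for the difference of two solutions gives \eqref{contr}, and hence uniqueness.

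By \eqref{growth} and Young's inequality,
\[
\frac12\frac d{dt}\|y\|^2=-\int_Ep\cdot\cB(u-Z)\,dm+(Z,u-Z)_V
\le-\frac\kappa4\|u\|_V^2+C(1+\|Z\|_V^2).
\]
Since $\|y\|\le c_0(\|u\|_V+\|Z\|_V)$, Gronwall's lemma gives (2).

For $x\in B_r$, the functions $y$ are bounded in $L^2(0,1;V)\cap H^1(0,1;V^*)$. By the Aubin--Lions lemma they form a totally bounded subset of $L^2(0,1;H)$. By (1),
\[
\|u(1)-\tilde u(1)\|^2\le\int_0^1\|y-\tilde y\|^2\,dt ,
\]
and (3) follows.

For two solutions of \eqref{yeq} with different functions $Z,\tilde Z$, monotonicity gives
\[
\frac12\frac d{dt}\|y-\tilde y\|^2\le\big(\|p-\tilde p\|_{L^2(E)}+\|y-\tilde y\|_V\big)\|Z-\tilde Z\|_V .
\]
Thus $y\in C([s,T];H)$ depends continuously on $y(s)\in H$ and $Z\in L^2(s,T;V)$, which gives measurability. The Markov property follows from uniqueness and the independence of the increments of $L$. The Feller property follows from (1).
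\end{proof}

The next assumption says that the degeneracy of $j$ is confined to a bounded set.

\begin{ass}\label{A2}
There is $R>0$ such that every segment of positive length on which $j$ is affine lies in $\{|\xi|\le R\}$.
\end{ass}

Put
\[
\Phi(v)=\int_Ej_\infty(\cB v)\,dm,\qquad A(v)=\cB^*a(\cB v),\qquad v\in V .
\]
We need a unique continuation property for the eigenfunctions of $A$.

\begin{ass}\label{A3}
If $\phi\in V\setminus\{0\}$ and $A(\phi)=\rho\phi$ for some $\rho\in\R$, then $\cB\phi\neq0$ $m$-almost everywhere.
\end{ass}

The last assumption is the only non-degeneracy we ask of the noise.

\begin{ass}\label{A4}
$L$ is not deterministic, that is, $Q\ne0$ or $\nu\ne0$.
\end{ass}

\begin{rmk}
Assumptions \ref{A1}--\ref{A3} do not involve the noise. Assumption \ref{A4} cannot be dropped, as the equilibria of \eqref{stefan} show. Neither can Assumption \ref{A3}: take \eqref{stefan} on a set with two components and let the noise act on only one of them.
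\end{rmk}

We can now state the main results.

\begin{thm}\label{thm1}
Under Assumptions \ref{A1}--\ref{A4}, equation \eqref{eq} has at most one invariant probability measure on $H$.
\end{thm}

\begin{thm}\label{thm2}
Let Assumptions \ref{A1}--\ref{A4} and \eqref{log} hold.
\begin{itemize}
\item[(a)] Almost surely, $\diam(S_{0,t}B_r)\to0$ as $t\to\infty$, for every $r$.
\item[(b)] Almost surely, for all $t\in\R$ and $x\in H$, the limit
\[
u_*(t)=\lim_{s\to-\infty}S_{s,t}x
\]
exists and does not depend on $x$. The process $u_*$ is an adapted stationary solution on $\R$. Every solution on $\R$ whose law at time $t$ does not depend on $t$ coincides with $u_*$ almost surely.
\item[(c)] The law $\mu$ of $u_*(0)$ is the unique invariant probability measure. For every $x\in H$, the law of $S_{0,t}x$ converges weakly to $\mu$. For every bounded uniformly continuous $f$,
\[
\frac1T\int_0^Tf(S_{0,t}x)\,dt\longrightarrow\int_Hf\,d\mu\qquad\text{almost surely.}
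\]
\end{itemize}
\end{thm}

\section{Proofs of the main results}\label{sec3}

Throughout this section Assumptions \ref{A1}--\ref{A4} are in force. We begin with the deterministic equation which appears in the limit. For $g\in H$, let $U$ and $\zeta$ solve
\begin{equation}\label{limit}
U'+A(U)=g\mathbf 1_{[0,1]},\qquad \zeta'+\Lambda\zeta=g\mathbf 1_{[0,1]},\qquad U(0)=\zeta(0)=0 .
\end{equation}
Extend $\Phi$ by $+\infty$ outside $V$. It is then convex and lower semicontinuous on $H$, and its subdifferential is the part of $A$ in $H$. By \cite[Theorem 3.6 and Lemma 3.3]{Br}, we have $U\in H^1_{loc}([0,\infty);H)$, the function $\Phi(U(t))$ is locally absolutely continuous, and
\[
\frac d{dt}\Phi(U)=(A(U),U')\qquad\text{for almost every }t .
\]

\begin{prop}\label{prop:U}
Let $g\ne0$ and $\varepsilon>0$. Then the set of $t>0$ for which $m\{\cB U(t)=0\}<\varepsilon$ has positive Lebesgue measure.
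\end{prop}

\begin{proof}
On $[0,1]$, the function $\Phi(U)-(g,U)$ starts from $0$ and has derivative $-\|U'\|^2$. If $U(1)=0$, then $U=0$ on $[0,1]$ and $g=A(0)=0$. Hence $U(1)\ne0$.

For $t\ge1$, and as long as $U(t)\neq0$, put
\[
v=\frac U{\|U\|},\qquad \rho=\frac{2\Phi(U)}{\|U\|^2}.
\]
By homogeneity, $(A(U),U)=2\Phi(U)$. Therefore
\[
\frac d{dt}\|U\|^2=-2\rho\|U\|^2,\qquad \frac d{dt}\Phi(U)=-\|A(U)\|^2 .
\]
Since $(A(v),v)=\rho$ and $\|v\|=1$, it follows that
\[
\rho'=-2\|A(v)\|^2+2\rho^2=-2\|A(v)-\rho v\|^2 .
\]
So $\rho\le\rho(1)$ and $\|U(t)\|\ge e^{-\rho(1)(t-1)}\|U(1)\|$. In particular $U$ never vanishes on $[1,\infty)$, and
\[
\int_1^\infty\|A(v)-\rho v\|^2\,dt\le\rho(1)/2 .
\]

Suppose that $m\{\cB U(t)=0\}\ge\varepsilon$ for almost every $t$. Then we can choose times $t_n\ge1$ such that $v_n=v(t_n)$ and $\rho_n=\rho(t_n)$ satisfy
\[
m\{\cB v_n=0\}\ge\varepsilon,\qquad\|A(v_n)-\rho_nv_n\|\to0 .
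\]
We have $\kappa\|v_n\|_V^2\le\rho_n\le\rho(1)$. Along a subsequence, therefore, $\rho_n\to\rho_*$ and $v_n\to\phi$ in $H$, with $\|\phi\|=1$. Then $A(v_n)\to\rho_*\phi$ in $H$, and
\[
\kappa\|v_n-v_k\|_V^2\le(A(v_n)-A(v_k),v_n-v_k)\longrightarrow0\qquad(n,k\to\infty).
\]
Hence $v_n\to\phi$ in $V$ and $A(\phi)=\rho_*\phi$. By Assumption \ref{A3}, $\cB\phi\ne0$ almost everywhere. Since $\cB v_n\to\cB\phi$ in measure and $m$ is finite, we get $m\{\cB v_n=0\}\to0$. This is a contradiction.
\end{proof}

Next we add large perturbations to the noise without leaving any event of probability one. In the rest of the section $Z=Z^{(0)}$, and paths are restricted to $[0,\infty)$ unless stated otherwise.

\begin{prop}\label{prop:noise}
There are $g\in H\setminus\{0\}$ and c\`adl\`ag processes $L_n$, $n\ge1$, defined on an extension of the probability space, with the following properties.
\begin{itemize}
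\item[(1)] The law of $L_n$ is absolutely continuous with respect to the law of $L$.
\item[(2)] Let $Z_n$ solve \eqref{lin} with $i=0$ and with $L_n$ in place of $L$. Almost surely, $Z_n/n\to\zeta$ in $L^2(0,T;V)$ for every $T$, where $\zeta$ is given by \eqref{limit}.
\end{itemize}
\end{prop}

\begin{proof}
{\bf Case 1: $\nu\ne0$.} Choose $z_0\ne0$ in the support of $\nu$, and let $\Gamma$ be the closed ball with centre $z_0$ and radius $\|z_0\|/2$. Then $0<\nu(\Gamma)<\infty$. The vector
\[
g=\frac1{\nu(\Gamma)}\int_\Gamma z\,\nu(dz)
\]
belongs to $\Gamma$, so $g\neq0$. Let $(\tau_i,z_i)_{i\ge1}$ be i.i.d.\ and independent of $L$, with law $dt|_{[0,1]}\otimes\nu|_\Gamma/\nu(\Gamma)$. Put
\[
L_n(t)=L(t)+\sum_{i=1}^nz_i\mathbf 1_{\{\tau_i\le t\}} .
\]
The jumps of $L$ in $[0,1]\times\Gamma$ are independent of the rest of $L$. They consist of a Poisson number $N$ of i.i.d.\ points with the law above. For $L_n$ the same description holds with $N+n$ in place of $N$. Since $N$ charges every nonnegative integer, (1) follows.

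By linearity,
\[
\frac{Z_n(t)}n=\frac{Z(t)}n+\frac1n\sum_{i=1}^n\mathbf 1_{\{\tau_i\le t\}}e^{-(t-\tau_i)\Lambda}z_i .
\]
By \eqref{heat}, the summands are bounded i.i.d.\ elements of $L^2(0,\infty;V)$. Their mean is $\int_0^{t\wedge1}e^{-(t-s)\Lambda}g\,ds=\zeta(t)$. The strong law of large numbers in this Hilbert space gives (2).

{\bf Case 2: $\nu=0$.} Then $Q\ne0$. Choose $h\in H$ with $g=Qh\ne0$, and put $L_n(t)=L(t)+n(t\wedge1)g$. The Cameron--Martin theorem gives (1), and the identity $Z_n=Z+n\zeta$ gives (2).
\end{proof}

From now on $g$ is the vector given by Proposition \ref{prop:noise}.

\begin{prop}\label{prop:scale}
Let $x\in H$, and let $u_n$ be the solution driven by $L_n$ with $u_n(0)=x$. Almost surely, $u_n/n\to U$ in $L^2(0,T;V)$ for every $T$.
\end{prop}

\begin{proof}
Let $p_n$ be a selection for $u_n$. Put
\[
U_n=\frac{u_n}n,\qquad \zeta_n=\frac{Z_n}n,\qquad e_n=\frac{p_n}n-a(\cB U_n).
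\]
By Assumption \ref{A1} and the homogeneity of $a$, we have $|e_n|\le\varepsilon|\cB U_n|+C_\varepsilon/n$ for every $\varepsilon>0$. By \eqref{yeq} and \eqref{limit}, the function $Y_n=(U_n-U)-(\zeta_n-\zeta)$ satisfies
\[
Y_n'+A(U_n)-A(U)=\Lambda(\zeta_n-\zeta)-\cB^*e_n,\qquad Y_n(0)=x/n .
\]
Write
\[
D_n=\|U_n-U\|_{L^2(0,T;V)},\quad d_n=\|\zeta_n-\zeta\|_{L^2(0,T;V)},\quad E_n=\|e_n\|_{L^2((0,T)\times E)},
\]
and let $K$ be the Lipschitz constant of $a$. Testing the equation with $Y_n$ gives
\[
\kappa D_n^2-KD_nd_n\le\frac{\|x\|^2}{2n^2}+(d_n+E_n)(D_n+d_n).
\]
Hence $D_n\le C(\|x\|/n+d_n+E_n)$, where $C$ depends only on $\kappa$ and $K$. Also
\[
E_n\le\varepsilon D_n+\varepsilon\|U\|_{L^2(0,T;V)}+C_\varepsilon\sqrt{T\,m(E)}/n .
\]
Since $d_n\to0$, for $C\varepsilon\le1/2$ we obtain $\limsup_nD_n\le2C\varepsilon\|U\|_{L^2(0,T;V)}$. Now let $\varepsilon\to0$.
\end{proof}

The three propositions combine to give the key step.

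\begin{prop}\label{prop:strict}
If $x\ne y$, then there is an integer $T$ such that
\[
\PP\big(\|S_{0,T}x-S_{0,T}y\|<\|x-y\|\big)>0 .
\]
\end{prop}

\begin{proof}
Suppose not, and put $\delta=\|x-y\|$. The distance between the two solutions is non-increasing, so almost surely it equals $\delta$ at all times. This is a measurable property of the path of $L$. By Proposition \ref{prop:noise}(1), it also holds almost surely for each $L_n$.

Let $u_n,\tilde u_n$ be the solutions driven by $L_n$ and starting from $x,y$, with selections $p_n,\tilde p_n$. By \eqref{contr},
\[
(p_n-\tilde p_n)\cdot(\cB u_n-\cB\tilde u_n)=0\qquad\text{almost everywhere on }(0,\infty)\times E .
\]
At a point where $\cB u_n\ne\cB\tilde u_n$, this says that the restriction of $j$ to the segment joining these two values has equal subgradients at its two ends. So $j$ is affine on the segment. By Assumption \ref{A2},
\[
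|\cB u_n-\cB\tilde u_n|\le2R\,\mathbf 1_{\{|\cB u_n|\le R\}} .
\]
For almost every $t$, therefore,
\[
\delta^2\le c_0^2\|u_n(t)-\tilde u_n(t)\|_V^2\le4c_0^2R^2\,m\{|\cB u_n(t)|\le R\}.
\]
With $\varepsilon=\delta^2/(4c_0^2R^2)$, we have shown that almost surely
\begin{equation}\label{mushy}
m\{|\cB u_n(t)/n|\le R/n\}\ge\varepsilon\qquad\text{for all }n\text{ and almost every }t .
\end{equation}

Fix a sample point at which \eqref{mushy} and the conclusion of Proposition \ref{prop:scale} hold. Along a subsequence, $\cB u_n(t)/n\to\cB U(t)$ in $L^2(E;\R^\ell)$ for almost every $t$. For such $t$, \eqref{mushy} gives $m\{|\cB U(t)|\le\eta\}\ge\varepsilon$ for every $\eta>0$. Since $m$ is finite, $m\{\cB U(t)=0\}\ge\varepsilon$. This contradicts Proposition \ref{prop:U}.
\end{proof}

\begin{cor}\label{cor:diag}
Every invariant probability measure $\pi$ of the two-point process $(S_{0,t}x,S_{0,t}y)$ is carried by the diagonal.
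\end{cor}

\begin{proof}
Let $F(x,y)=\arctan\|x-y\|$. For each integer $T$, the quantity $F(x,y)-F(S_{0,T}x,S_{0,T}y)$ is nonnegative, and by invariance its integral under $\pi\otimes\PP$ is zero. So, for $\pi$-almost every $(x,y)$, it vanishes almost surely for all $T$. Proposition \ref{prop:strict} forces $x=y$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}.}
Let $\mu_1,\mu_2$ be invariant. Start the two-point process from $\mu_1\otimes\mu_2$ and average its law over $[0,T]$. These averages have marginals $\mu_1$ and $\mu_2$, so they are tight. By the Feller property, any limit point as $T\to\infty$ is invariant. By Corollary \ref{cor:diag} it is carried by the diagonal, and so $\mu_1=\mu_2$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm2}.}
Since $\EE\log^+M_0<\infty$, the Borel--Cantelli lemma shows that the identically distributed variables
\[
\Xi_n=C\sum_{l\ge1}e^{-c(l-1)}(1+M_{n-l}),\qquad n\in\mathbb Z,
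\]
are almost surely finite. Iterating \eqref{est1} gives
\begin{equation}\label{absorb}
\|S_{s,n}x\|\le\|x\|+\Xi_n,\qquad s\le n .
\end{equation}

(a) Fix $x$. By \eqref{est2} and \eqref{absorb}, the variables $I_n=\int_n^{n+1}\|S_{0,t}x\|_V^2\,dt$, $n\ge0$, are bounded in probability. Moreover,
\[
\int_n^{n+1}\PP(\|S_{0,t}x\|_V>K)\,dt\le\PP(I_n>K)+1/K .
\]
Balls of $V$ are compact in $H$, so the time averages of the laws of $S_{0,t}x$ are tight. The same is then true for $(S_{0,t}x,S_{0,t}y)$. By Corollary \ref{cor:diag}, every limit point of these averages is carried by the diagonal. The function $t\mapsto\EE F(S_{0,t}x,S_{0,t}y)$ is non-increasing, so it tends to $0$. Since the distance is monotone along each path,
\[
\|S_{0,t}x-S_{0,t}y\|\to0\qquad\text{almost surely.}
\]

By separability and non-expansiveness, this holds for all $x,y$ on one event of probability one. By Proposition \ref{prop:wp}(3), for every $\eta>0$ the set $S_{0,1}B_r$ has a finite $\eta$-net of points $S_{0,1}x_i$. Hence $\limsup_t\diam(S_{0,t}B_r)\le2\eta$, which proves (a).

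(b) Fix $r$. The sets
\[
K_n=\{S_{s,0}x:\ s\le-n,\ x\in B_r\}
\]
decrease with $n$. By \eqref{absorb}, $K_n\subset S_{-n,0}B_{r+\Xi_{-n}}$. For all $\eta,J>0$,
\[
\PP\big(\diam(S_{-n,0}B_{r+\Xi_{-n}})>\eta\big)\le\PP(r+\Xi_0>J)+\PP\big(\diam(S_{0,n}B_J)>\eta\big).
\]
By (a), these diameters tend to $0$ in probability, and hence almost surely along a subsequence. By monotonicity, $\diam K_n\to0$ almost surely. So $u_*(0)$ exists and does not depend on $x$.

The same holds at every integer time. Continuity of the maps $S_{s,t}$ then gives the limit at all times, together with the identity $u_*(t)=S_{s,t}u_*(s)$. For every $t$, the variable $u_*(t)$ is the same measurable function of the past increments $(L(t+s)-L(t))_{s\le0}$. So $u_*$ is adapted and stationary.

Let $v$ be a solution on $\R$ whose law does not depend on time. Then
\begin{align*}
\PP(\|v(0)-u_*(0)\|>\eta)\le{}&\PP(\|v(-n)\|>J)+\PP(\|u_*(-n)\|>J)\\
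&+\PP\big(\diam(S_{0,n}B_J)>\eta\big).
\end{align*}
Letting $n\to\infty$ and then $J\to\infty$ gives $v(0)=u_*(0)$. The same argument applies at every integer time, so $v=u_*$.

(c) The variable $u_*(0)$ is independent of the future increments of $L$, so $\mu$ is invariant. It is unique by Theorem \ref{thm1}. By (a), $\|S_{0,t}x-u_*(t)\|\to0$ almost surely, which gives the weak convergence. The time shift of the increments of $L$ is ergodic. Birkhoff's theorem gives the last assertion for $u_*$, and it passes to $S_{0,t}x$ by uniform continuity of $f$. \qed

\section{Applications I: unique ergodicity}\label{sec4}

In this section $\cO\subset\R^d$, $d\ge1$, is bounded, open and connected, and $(E,m)$ is $\cO$ with Lebesgue measure. We use the following classical fact.

\medskip
{\bf (UC)} {\it Let $q\in L^\infty(\cO)$, and let $\psi\in H^1_{loc}(\cO)$ solve $-\Delta\psi=q\psi$. If $\psi$ vanishes on a set of positive measure, then $\psi=0$.}

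\medskip
Indeed, such a function has a zero of infinite order \cite{FG}, and the strong unique continuation theorem \cite{A} applies. Dimensions one and two reduce to dimension three by adding dummy variables.

\subsection{The Stefan problem}

Let $\beta$ be a maximal monotone graph defined on all of $\R$, and suppose that:
\begin{itemize}
\item[(S1)] there are $k_\pm\in(0,\infty)$ such that $\theta/r\to k_\pm$ as $r\to\pm\infty$, uniformly in $\theta\in\beta(r)$;
\item[(S2)] the intervals on which $\beta$ is constant lie in one bounded set.
\end{itemize}

Let $G=(-\Delta)^{-1}:H^{-1}(\cO)\to H_0^1(\cO)$. We take
\[
V=L^2(\cO),\qquad H=H^{-1}(\cO),\qquad (u,v)=\langle u,Gv\rangle,\qquad \cB=\mathrm{id},\qquad\partial j=\beta .
\]
The embedding $V\subset H$ is compact because $\cO$ is bounded. Equation \eqref{eq} becomes
\begin{equation}\label{weak}
Gu(t)=Gx-\int_0^t\theta(s)\,ds+GL(t),\qquad\theta\in\beta(u),
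\end{equation}
which is the usual $H^{-1}$ formulation of \eqref{stefan}.

\begin{thm}\label{thm:stefan}
Let $\beta$ satisfy (S1) and (S2), and let $L$ be a L\'evy process in $H^{-1}(\cO)$ which is not deterministic. Then \eqref{stefan} has at most one invariant probability measure. If \eqref{log} holds, then it has exactly one, and all the conclusions of Theorem \ref{thm2} hold.
\end{thm}

\begin{proof}
Condition (S1) gives Assumption \ref{A1} with $a(r)=k_+r^+-k_-r^-$, and (S2) is Assumption \ref{A2}.

Let $A(\phi)=\rho\phi$ with $\phi\neq0$. This means that $\int a(\phi)v=\rho\int(G\phi)v$ for all $v\in L^2(\cO)$. So $\psi=a(\phi)=\rho G\phi$ belongs to $H^1_0(\cO)$, and
\[
-\Delta\psi=\rho\phi=q\psi,\qquad q=\frac\rho{k_+}\mathbf 1_{\{\phi>0\}}+\frac\rho{k_-}\mathbf 1_{\{\phi<0\}} .
\]
The functions $\psi$ and $\phi$ have the same zero set. By (UC) this set is null, which is Assumption \ref{A3}. Theorems \ref{thm1} and \ref{thm2} now apply.
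\end{proof}

\begin{exmp}
The function \eqref{beta} satisfies (S1) and (S2). So does the corresponding function for a material with finitely many phase transitions. The noise may be $gW(t)$, $gN(t)$ or $gL_\alpha(t)$ for any $g\in H^{-1}(\cO)\setminus\{0\}$. Here $W$ is a real Brownian motion, $N$ is a Poisson process and $L_\alpha$ is a stable process. On an interval the noise may also be space-time white noise. A fixed deterministic source in $H^{-1}(\cO)$ can be included in the drift of $L$.
\end{exmp}

\begin{exmp}[Insulated body]
Let $\partial\cO$ be Lipschitz, impose the Neumann condition on $\beta(u)$, and suppose that the noise has zero spatial mean. The mean enthalpy $\bar u$ is then conserved.

Take for $V$ the functions in $L^2(\cO)$ with mean zero, define $H$ by the inverse $G_N$ of the Neumann Laplacian, and put $\partial j(r)=\beta(r+\bar u)$. The eigenvalue equation becomes $a(\phi)=\rho G_N\phi+\mathrm{const}$. Again $\psi=a(\phi)$ belongs to $H^1(\cO)$ and solves $-\Delta\psi=q\psi$. So Theorems \ref{thm1} and \ref{thm2} hold for each value of $\bar u$.
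\end{exmp}

\subsection{Self-organized criticality}

The nonlinearity of \cite{N} is the maximal monotone extension of $r\mathbf 1_{\{|r|>1\}}$. It satisfies (S1) with $k_\pm=1$, and it is constant only on $[-1,1]$. Theorem \ref{thm:stefan} gives the following result.

\begin{cor}
In every dimension, and for every non-deterministic L\'evy noise in $H^{-1}(\cO)$ satisfying \eqref{log}, the Dirichlet problem for
\[
du\in\Delta\big(u\mathbf 1_{\{|u|>1\}}\big)\,dt+dL
\]
is uniquely ergodic and synchronizes.
\end{cor}

\subsection{Very degenerate diffusions}

Consider the Dirichlet problem for
\begin{equation}\label{vd}
du=\operatorname{div}\Big((|\nabla u|-1)^+\frac{\nabla u}{|\nabla u|}\Big)\,dt+dL .
\end{equation}
This operator appears in models of congested traffic \cite{BCS}. Every $1$-Lipschitz function in $H^1_0(\cO)$ is an equilibrium of the unforced equation.

\begin{prop}
Theorems \ref{thm1} and \ref{thm2} apply to \eqref{vd} with $H=L^2(\cO)$, for every L\'evy process in $L^2(\cO)$ which is not deterministic.
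\end{prop}

\begin{proof}
Take $V=H_0^1(\cO)$, $\cB=\nabla$ and $j(\xi)=\frac12((|\xi|-1)^+)^2$. Assumption \ref{A1} holds with $a(\xi)=\xi$. The Hessian of $j$ is positive definite for $|\xi|>1$, so Assumption \ref{A2} holds with $R=1$.

The eigenfunctions of $A$ are those of the Dirichlet Laplacian. They are real analytic and not constant. Since $\cO$ is connected, their gradients vanish only on null sets. This is Assumption \ref{A3}.
\end{proof}

\section{Applications II: the speed of convergence}\label{sec5}

We show that the convergence in Theorem \ref{thm:stefan} can be slower than any prescribed power of $t$. The reason is that heat enters a narrow corner very slowly. For the related persistence of corners in Hele-Shaw flow, see \cite{KLV}.

Let $n\ge4$, and in polar coordinates let
\[
\cO=\{0<r<1,\ 0<\varphi<\pi/n\}\subset\R^2 .
\]
Let $\beta$ be given by \eqref{beta}. Let $g\in C_c^\infty(\cO)$ be nonnegative, not identically zero, and zero for $r\le1/2$. Take $L=gN$, where $N$ is a Poisson process of rate one. For laws on $H^{-1}(\cO)$, let $d_{BL}$ be the supremum of the difference of the integrals over all $1$-Lipschitz functions with values in $[0,1]$.

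\begin{prop}\label{prop:slow}
Let $u^0$ and $u^{1/2}$ be the solutions starting from the constants $0$ and $1/2$. There is $c>0$ such that, for all large $t$,
\[
d_{BL}\big(\mathrm{Law}(u^0(t)),\mathrm{Law}(u^{1/2}(t))\big)\ge c\,t^{-2/(n-3)} .
\]
\end{prop}

\begin{proof}
Let $u$ start from $x\in\{0,1/2\}$. We work on the event $\{N(t)\le2t\}$, with $t\ge1$. Constants may depend on $n$ and $g$.

Between jumps, the equation preserves order and satisfies the maximum principle \cite{V}. Every function with values in $[0,1]$ is a stationary solution of the unforced equation, and the jumps are nonnegative. Hence $u(t)$ is bounded, and
\begin{equation}\label{mono}
u(t)\ge x,\qquad u(t)\ge\mathbf 1_{\{u(s)\ge1\}}\quad(s\le t).
\end{equation}

Put $w=\int_0^t\beta(u(s))\,ds\ge0$. By \eqref{weak},
\[
w=G\big(x+N(t)g-u(t)\big).
\]
So $w$ is continuous on $\overline\cO$, vanishes on $\partial\cO$, and satisfies $w\le Ct$. In $\cO'=\cO\cap\{r<1/2\}$ we have $\Delta w=u(t)-x$. By \eqref{mono} and Fubini's theorem,
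\[
\Delta w\ge0\ \text{ in }\cO',\qquad\Delta w\ge1/2\ \text{ in }\cO'\cap\{w>0\}.
\]
The harmonic function $r^{n-1}\cos\big((n-1)(\varphi-\frac\pi{2n})\big)$ is comparable to $r^{n-1}$ on $\overline\cO$. The maximum principle therefore gives
\begin{equation}\label{corner}
w\le Ct\,r^{n-1}\qquad\text{in }\cO' .
\end{equation}

We now use the standard non-degeneracy argument for the obstacle problem \cite{C}. Let $\sigma<1/4$, and suppose that $w(\xi_0)>0$ at a point $\xi_0\in\cO$ with $|\xi_0|<\sigma$. The function $w(\xi)-|\xi-\xi_0|^2/8$ is subharmonic in $\{w>0\}\cap\{|\xi-\xi_0|<\sigma\}$. It is positive at $\xi_0$ and nonpositive where $w=0$. So it is positive at some point with $|\xi-\xi_0|=\sigma$. By \eqref{corner},
\[
\sigma^2/8<Ct(2\sigma)^{n-1}.
\]
This is false for $\sigma=c_1t^{-1/(n-3)}$ if $c_1$ is small. For this $\sigma$ we conclude that $w=0$, and hence $u(t)=x$, in $\cO\cap\{r<\sigma\}$.

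Fix a nonnegative $\psi_1\in C_c^\infty(\cO)$ with $\|\nabla\psi_1\|_{L^2}=1$, and put $\psi(\xi)=\psi_1(\xi/\sigma)$. Then $\psi$ is supported in $\cO\cap\{r<\sigma\}$. Since $d=2$, we have $\|\nabla\psi\|_{L^2}=1$ and $\int\psi=c_2\sigma^2$ with $c_2>0$.

The function $f(v)=1\wedge|\langle v,\psi\rangle|$ is $1$-Lipschitz on $H^{-1}(\cO)$. On $\{N(t)\le2t\}$, and for large $t$, we have $f(u^0(t))=0$ and $f(u^{1/2}(t))=c_2\sigma^2/2$. The complementary event has probability exponentially small in $t$. This proves the claim.
\end{proof}

In particular, at each large time at least one of these two laws is at distance at least $\frac c2t^{-2/(n-3)}$ from the invariant measure. Since $n$ is arbitrary, no exponential rate and no fixed polynomial rate can hold under the hypotheses of Theorem \ref{thm:stefan}.

\end{document}
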